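\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Sta}[Thm]{Statement}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathscr D}
\newcommand{\N}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Forg}{\mathrm{Forg}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isot}{\mathrm{isot}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spaces of Morse functions on surfaces:\\ a short proof of Kudryavtseva's theorem}
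\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the space $F$ of Morse functions with given numbers of minima, saddles and maxima on a compact oriented surface $M$, more than $\chi(M)$ of the critical points being labelled. By a theorem of E.\,A.~Kudryavtseva, $F$ is homotopy equivalent to a space $\FF^1$ of framed Morse functions, and $\FF^1$ is the product of a diffeomorphism group and a combinatorially defined manifold $\MM$. We give a short proof that covers surfaces with boundary, fixed critical points and individual isotopy classes. The product decomposition is pulled back from the Earle--Eells bundle by means of a conformal structure attached to each framed function.

\medskip
\noindent{\bf Key words:} Morse function, framing, conformal structure, periods, moduli space.

\noindent{\bf MSC:} 58E05, 57M50, 58K65, 30F60.
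\end{abstract}

\section{Introduction}

This paper concerns the homotopy type of the space $F$ of Morse functions on a compact oriented surface $M$. Kudryavtseva and Permyakov \cite{KP} equipped Morse functions with closed 1-forms, called framings, and obtained a space $\FF^1$ homotopy equivalent to $F$. Kudryavtseva then built a stratified manifold $\MM$ \cite{K13} and proved that $\FF^1\approx\D^0\times\MM$, where $\D^0$ is a group of diffeomorphisms isotopic to the identity. The combined result is \cite[Theorem 2.5]{K12}. We prove it in full (Theorem \ref{thm}), without using any result of these three papers.

The main simplification is that a framed function determines a smooth conformal structure on $M$ by an explicit formula. The bundle theorem of Earle, Eells and Schatz therefore gives an equivariant map $\FF^1\to\D^0$, and such a map is already a trivialization. The proof in \cite{K12} uses only a corollary of that theorem, the homotopy type of $\D^0$. It needs a separate proof that the action is free, an induction over the cells of $\MM$, and a continuity argument for the diffeomorphisms arising in the induction. Two further changes shorten the rest. The homeomorphism $\FF^1/\D^0\approx\MM$ comes from Moser's method and local affine families of framed functions, so the global families of \cite[Lemma 4.2]{K12}, stated there without proof, are not needed. The equivalence $\FF^1\sim F$ follows because the framings of a function form a convex set once they have been made to agree near the saddles.

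Connectedness of spaces of Morse functions on surfaces is due to Matveev, Zieschang and Kudryavtseva, see \cite{K99}. Maksymenko described the homotopy types of single orbits \cite{M06}, also in terms of quotients of tori \cite{M14}. The theorem was refined in \cite{K12s} and extended to degenerate singularities in \cite{K16,K21}; these papers invoke or adapt the original proof. A relation between framings and the real-normalized meromorphic differentials of Grushevsky and Krichever appears in \cite[\S5]{K16}. We take from \cite{K12} the evaluation map and the device of fixing additional labelled points. Lemma \ref{lem:charts}(a) and the shifts in Lemma \ref{lem:join} are instances of Maksymenko's shifts along trajectories \cite{M03}. The use of transversals in Lemma \ref{lem:exist} goes back to Calabi \cite{C}, and the path method in Lemmas \ref{lem:join} and \ref{lem:path} to Moser \cite{Mo} and Mather.

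The theorem is stated in \S\ref{sec:main}, and $\MM$ is defined in \S\ref{sec:MM}. The homotopy equivalences are proved in \S\ref{sec:hom}. In \S\ref{sec:Ev} we identify $\FF^1/\D^0$ with $\MM$. The product decomposition and the strata are treated in \S\ref{sec:split}.

\section{Basic notions and statement of the main result}\label{sec:main}

Throughout, $M$ is a smooth compact connected oriented surface whose boundary circles, if any, are divided into two families $\partial^+M$ and $\partial^-M$. We write $\sim$ for homotopy equivalence and $\approx$ for homeomorphism.

\begin{Def}[spaces of Morse functions \cite{KP,K12}]
A \emph{Morse function} has only nondegenerate interior critical points, is constant on each boundary circle, and has a local maximum along $\partial^+M$ and a local minimum along $\partial^-M$. Choose one such function, with $p$ minima, $q$ saddles and $r$ maxima. Give distinct labels to $\hat p$, $\hat q$ and $\hat r$ of these points respectively, and call a subset $\N$ of the labelled points \emph{fixed}.

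Let $F$ be the space of labelled Morse functions with the same numbers $p,q,r$ and the same labels in each index, for which every point of $\N$ is critical and keeps its label. It carries the $C^\infty$-topology, with labels following the critical points. The subspace $F^1$ consists of the functions equal to $-1$ at all minima and on $\partial^-M$, and to $1$ at all maxima and on $\partial^+M$.
\end{Def}

\begin{Not}
(A) For $f\in F$, let $\N_f$ be its critical set, $\N_{f,1}$ its set of saddles, $s(f)$ the number of its distinct saddle values, and $M_f$ the surface $M$ punctured at the extrema of $f$.

(B) For a finite set $P\subset\operatorname{int}M$, let $\Diff^0(M,P)$ be the identity component of the group of diffeomorphisms fixing $P$, in the $C^\infty$-topology. The boundary need not be fixed pointwise. This group is contractible if $|P|>\chi(M)$. Otherwise it has the homotopy type of $\RR P^3$ for the unmarked sphere, of $S^1\times S^1$ for the unmarked torus, and of $S^1$ in the remaining cases \cite{EE,ES}. Put $\D^0=\Diff^0(M,\N)$, and let $R_{\D^0}$ be the corresponding one of these four spaces.

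(C) The \emph{isotopy class} $[f]_\isot$ of $f\in F^1$ is the set of functions $\psi\circ f\circ h$ with $\psi\in\Diff^+[-1,1]$ and $h\in\D^0$. Labels are transported by $h$.
\end{Not}

\begin{Def}[framings \cite{KP}]
A \emph{Morse chart} at $x\in\N_f$ is a smooth orientation-preserving complex-valued coordinate $z$, centred at $x$, in which $f-f(x)$ equals $\Re z^2$ or $\pm|z|^2$. A \emph{framing} of $f$ is a closed 1-form $\alpha$ on $M_f$ such that $df\wedge\alpha>0$ off $\N_f$, and such that in some Morse chart at each critical point
\[
 \alpha=\Im d(z^2)\quad\text{or}\quad \alpha=\pm\varkappa\,d\arg z,\qquad \varkappa=\mathrm{const}>0,
\]
respectively. We call such a chart \emph{normal}. (Rescaling $z$ at the extrema gives the normal form used in \cite{K12}.) Let $\FF$ and $\FF^1$ be the spaces of pairs $(f,\alpha)$ with $f\in F$ and $f\in F^1$, and let $\Forg\colon\FF\to F$ and $\Forg_1\colon\FF^1\to F^1$ be the forgetful maps.

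Since $\alpha$ has poles, we spell out the $C^\infty$-topology on $\FF$. Two pairs are close if the functions are close in $F$, the forms $\alpha$ are $C^\infty$-close outside small discs about the extrema, and on each such disc the smooth forms $(f-f(x))\alpha$ are $C^\infty$-close, where $x$ is the extremum of the respective function. These spaces are separable and metrizable, and $\D^0$ acts on them continuously by pull-back.
\end{Def}

The space $\MM$, its strata $\MM_{[f]_\isot}$, the finite group $\Gamma_{[f]}$ and the number $d=d([f])$ are defined in \S\ref{sec:MM}.

\begin{Thm}[Kudryavtseva]\label{thm}
Assume that $\hat p+\hat q+\hat r>\chi(M)$.

{\rm(A)} The space $\MM$ is a smooth $3q$-dimensional manifold, and
\[
 F\sim F^1\sim\FF\sim\FF^1\approx\D^0\times\MM\sim R_{\D^0}\times\MM .
\]

{\rm(B)} For each $f\in F^1$ the stratum $\MM_{[f]_\isot}$ is a submanifold of dimension $s(f)+2q$, the group $\Gamma_{[f]}$ acts freely and affinely on the torus $(S^1)^d$, and
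\begin{align*}
 [f]_\isot\sim\Forg_1^{-1}([f]_\isot)&\approx\D^0\times\MM_{[f]_\isot}\\
 &\sim\D^0\times\bigl((S^1)^d/\Gamma_{[f]}\bigr)\sim R_{\D^0}\times\bigl((S^1)^d/\Gamma_{[f]}\bigr).
\end{align*}
\end{Thm}

We keep this assumption from now on. As $\chi(M)=p-q+r$, it implies $q\ge1$. The proof uses four classical facts.

\medskip
\noindent{\bf(M)} \emph{The Morse lemma with parameters.} For $f$ near $f_0\in F$ there are $h_f\in\D^0$, continuous in $f$, such that $h_{f_0}=\id$ and $f\circ h_f-f_0$ is locally constant on a fixed neighbourhood of $\N_{f_0}$. (The usual construction of Morse charts is continuous in $f$; cut off the resulting changes of coordinates.)

\medskip
\noindent{\bf(D)} \emph{Dold's criterion} \cite[Corollary 3.2]{D}. A map $\pi\colon E\to B$ is \emph{shrinkable} if it has a section $\nu$ with $\nu\circ\pi$ fibrewise homotopic to $\id_E$. If $B$ is paracompact and $\pi$ is shrinkable over a neighbourhood of each point, then $\pi$ is shrinkable.

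\medskip
\noindent{\bf(T)} \emph{The Teichm\"uller bundle} \cite{EE,ES}. Let $\J$ be the space of smooth conformal structures on $M$, with the $C^\infty$-topology. If $|P|>\chi(M)$, then $\J$ is a trivial principal $\Diff^0(M,P)$-bundle. Thus there is a continuous map
\[
 \delta_P\colon\J\to\Diff^0(M,P),\qquad \delta_P(h^*J)=\delta_P(J)\,h\quad\text{for }h\in\Diff^0(M,P).
\]
We recall how to allow an arbitrary number of marked points. The cited papers give an equivariant homeomorphism $\J\approx T\times(A\backslash\Diff^0(M))$. Here $T$ is a cell, and $A$ is the M\"obius group of the sphere or disc, the translation group of the torus, the rotation group of the annulus, and trivial otherwise. The group $A$ acts freely and properly on the ordered $|P|$-tuples of distinct interior points, hence on the manifold $Y=\Diff^0(M)/\Diff^0(M,P)$ covering that configuration space. So $\J$ is a principal $\Diff^0(M,P)$-bundle over the manifold $T\times(A\backslash Y)$, and it is trivial because its group is contractible.

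\medskip
\noindent{\bf(P)} If $|P|=\chi(M)+1>0$, every element of $\Diff^0(M)$ fixing $P$ pointwise lies in $\Diff^0(M,P)$. Indeed, $\operatorname{int}M\setminus P$ is either a three-punctured sphere, whose pure mapping class group is trivial, or a once-punctured torus, whose mapping class group acts faithfully on $H_1(M)$ \cite[\S2.2]{FM}.

\section{Combinatorial construction of $\MM$, after \cite{K12,K13}}\label{sec:MM}

\emph{Step 1.} Orient the level curves of $f\in F$ so that the gradient followed by the tangent vector is a positive frame. Framings are then positive along level curves.\footnote{The opposite orientation, used in \cite{K12}, replaces $u$ by $-u$ below and gives the same space.} Let $G_f$ be the union of the components of level sets that contain saddles. It is a graph with $q$ vertices and $2q$ oriented edges. Put
\[
 H^1_f=H^1(M_f,\N_{f,1};\RR)\cong\RR^{2q},\qquad
 U_f=\{u\in H^1_f\mid u(e)>0\text{ for all edges $e$ of }G_f\}.
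\]
The periods of a framing $\alpha$ define a class $[\alpha]\in U_f$. Each component of $M_f\setminus G_f$ is a cylinder foliated by level circles, with at least one end on $G_f$. Hence every such circle is homologous to a nonempty sum of edges.

\emph{Step 2.} For $f\in F^1$ let $c(f)=f|_{\N_{f,1}}$, and define the open convex set
\[
 S_{\succeq f}=\{c\in(-1,1)^{\N_{f,1}}\mid f(y)<f(y')\Rightarrow c(y)<c(y')\}.
\]
By the \emph{order} of $c$ we mean the list of equalities and inequalities among its coordinates. Let $S_f\subset S_{\succeq f}$ consist of the points with the same order as $c(f)$. It is convex, of dimension $s(f)$.

Consider the affine space of functions that agree with $f$ on $\partial M$ and at the extrema, and whose differentials vanish on $\N_f$. Choose in it a convex open neighbourhood $N_f$ of $f$, so small that every $\tilde f\in N_f$ belongs to $F^1$, has the same critical points and indices as $f$, and satisfies $c(\tilde f)\in S_{\succeq f}$. These \emph{small perturbations} inherit their labels from $f$.

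\begin{Def}\label{def:MM}
The space $\MM$ is the quotient of the topological sum
\[
 \bigsqcup_{f\in F^1}\{f\}\times S_{\succeq f}\times U_f
\]
by the equivalence relation generated by two rules:
\begin{itemize}
\item[(i)] $(f,c,u)\equiv(\psi\circ f\circ h,\,h^*c,\,h^*u)$ for $\psi\in\Diff^+[-1,1]$ and $h\in\D^0$;
\item[(ii)] $(f,c,u)\equiv(\tilde f,c,u)$ for $\tilde f\in N_f$, whenever both triples belong to the sum.
\end{itemize}
Let $\pi_f\colon S_{\succeq f}\times U_f\to\MM$ be the projection. The \emph{stratum} $\MM_{[f]_\isot}$ is $\pi_f(S_f\times U_f)$.
\end{Def}

Both rules are linear isomorphisms between open sets. In particular, each $\pi_f$ is open.

\emph{Step 3.} The group $\tG_f=\pi_0\{h\in\D^0\mid f\circ h=f\}$, where the equality includes labels, acts on $S_{\succeq f}\times U_f$. Let $\Lambda_f$ be the kernel of its action on the set of edges of $G_f$, and put $\Gamma_{[f]}=\tG_f/\Lambda_f$. We shall see that $\Lambda_f$ is free abelian; $d([f])$ is its rank.

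In \cite[\S3]{K12} only one summand is kept for each isotopy class. It is divided by $\tG_f$, and the results are glued by (ii) followed by (i). This gives the same space. Rule (i) identifies each summand with a retained one, and Lemma \ref{lem:path} below shows that its self-identifications are those given by $\tG_f$. The same lemma shows that small perturbations with the same order give the same gluing, so the choice of $N_f$ does not matter.

\section{The homotopy equivalences $F\sim F^1\sim\FF\sim\FF^1$}\label{sec:hom}

Fix a smooth nonincreasing function $\eta$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. If a construction on a metrizable space works for all sufficiently small $\eps>0$, locally uniformly, then a partition of unity gives a continuous function $\eps$ for which it works everywhere. We refer to this as \emph{choosing $\eps$ continuously}.

\begin{Lem}\label{lem:charts}
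{\rm(a)} Let $z,z'$ be Morse charts of $f$ at the same point. At an extremum, $z'=ze^{i\phi}$. At a saddle, put $a=\Re z-\Im z$ and $b=\Re z+\Im z$, and likewise for $z'$; then $(a',b')=\pm(ae^{\phi},be^{-\phi})$. In both cases $\phi$ is a smooth real function near the point.

{\rm(b)} If $(f_n,\alpha_n)\to(f,\alpha)$ in $\FF$, then every normal chart $z$ of $(f,\alpha)$ is the $C^\infty$-limit, on a fixed disc, of normal charts $z_n$ of $(f_n,\alpha_n)$.
\end{Lem}

\begin{proof}
By Taylor's formula, if $Q$ is smooth on a closed disc and $Q=O(|z|^{N+2})$, then
\begin{equation}\label{eq:taylor}
 \|Q/w\|_{C^{N-1}}\le C_N\|Q\|_{C^{N+2}}\qquad\text{for } w=z,\ z^2,\ |z|^2 .
\end{equation}
Subtracting Taylor polynomials, we get two consequences. A smooth function is divisible by $z$ if its Taylor series is. If $g_n$ are smooth and $|z|^2g_n\to0$ in $C^\infty$, then $g_n\to0$ in $C^\infty$.

(a) At an extremum, $z'\bar z'=z\bar z$, and the linear part of $z'$ is a rotation. So the prime element $z$ of $\mathbb C[[z,\bar z]]$ does not divide $\bar z'$, and must divide $z'$. Thus $z'/z$ is smooth and of modulus one. At a saddle, $a'b'=ab$, so $a'$ is a nonvanishing smooth multiple of $a$ or of $b$. The second case would reverse the orientation.

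(b) By (M), we may assume that $f_n-f$ is constant on a fixed disc about the critical point $x$. At an extremum, (a) gives $\alpha_n=\pm\varkappa_n(d\arg z+d\phi_n)$ on this disc, with $\phi_n$ smooth and $\phi_n(x)=0$. Integration over a circle gives $\varkappa_n\to\varkappa$. Then $|z|^2d\phi_n\to0$, so $\phi_n\to0$, and we take $z_n=ze^{i\phi_n}$.

At a saddle, $w_n=f_n-f_n(x)+i\int_x\alpha_n$ tends to $z^2$, and near $x$ it is the square of a normal chart. For large $n$ we have $|w_n-z^2|\le|z|^2/2$, so this chart extends to a smooth square root $z_n$ of $w_n$ on the disc. Choose its sign so that its linear part tends to $z$. Comparing homogeneous terms in $z_n^2=w_n$, degree by degree, shows that the Taylor polynomial $T_n$ of $z_n$ of any fixed degree $N$ tends to $z$. Hence $Q_n=w_n-T_n^2$ tends to $0$ and is $O(|z|^{N+2})$. By \eqref{eq:taylor} in the coordinate $T_n$, we get $z_n=T_n(1+Q_n/T_n^2)^{1/2}\to z$ in $C^{N-1}$ on any smaller disc.
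\end{proof}

\begin{Lem}\label{lem:exist}
For $f\in F$, the set $U_f$ is nonempty, and each $u\in U_f$ is the class of a framing.
\end{Lem}

\begin{proof}
Through each edge of $G_f$ draw a maximal gradient line that is not a separatrix. These lines are properly embedded in $M_f$ and cross all level curves in the same direction. The intersection number with their sum, suitably signed, belongs to $U_f$.

Given $u\in U_f$, choose Morse charts and represent $u$ by a closed form $\beta$ equal to $\Im d(z^2)$ near each saddle and to a constant multiple of $d\arg z$ near each extremum. Its integrals over all edges and level circles are positive. In particular, $df\wedge\beta>0$ on a punctured neighbourhood of $\N_f$.

Fix $t\in f(M)$. On each edge or circle in $f^{-1}(t)$, choose a positive 1-form with the same integral as $\beta$, equal to $\beta$ near the ends of the edge. Integrating the difference and extending it to $M$, we get a function $\phi_t$, zero near $\N_f$, with $df\wedge(\beta+d\phi_t)>0$ on $f^{-1}(t)\setminus\N_f$. By compactness this also holds on nearby levels. Take a finite partition of unity $\{\rho_t\}$ on $f(M)$ subordinate to the resulting intervals, and put $\alpha=\beta+d\sum_t\rho_t(f)\phi_t$. Then $[\alpha]=u$, $\alpha=\beta$ near $\N_f$, and off $\N_f$
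\[
 df\wedge\alpha=\sum_t\rho_t(f)\,df\wedge(\beta+d\phi_t)>0 .\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:join}
Let $\alpha_0,\alpha$ be framings of $f\in F$.

{\rm(a)} There is an isotopy $k_t$ from $k_0=\id$, preserving $f$ and fixing $\N_f$, such that $k_1^*\alpha_0=\alpha$ near the saddles. The segment from $k_1^*\alpha_0$ to $\alpha$ consists of framings.

{\rm(b)} If $[\alpha_0]=[\alpha]$, the isotopy can be chosen with $k_1^*\alpha_0=\alpha$ everywhere.
\end{Lem}

\begin{proof}
(a) At each saddle, let $z,z'$ be normal charts of $\alpha_0,\alpha$, and let $a,b,\phi$ be as in Lemma \ref{lem:charts}(a). Put
\[
 \zeta=\eta\bigl((a^2+b^2)^\eps\bigr),\qquad k_t(a,b)=\bigl(ae^{t\zeta\phi},\,be^{-t\zeta\phi}\bigr),\qquad 0\le t\le1 .
\]
This map preserves $ab$, and hence $f$. Its Jacobian is $1+t(\zeta\,\xi\phi+\phi\,\xi\zeta)$, where $\xi=a\partial_a-b\partial_b$. As $\eps\to0$, the support of $\zeta$ shrinks to the zero of $\xi$, while $|\xi\zeta|\le\eps\max|\eta'|$. So for small $\eps$ the Jacobian is positive. A compactly supported local diffeomorphism of the plane is a diffeomorphism, so $k_t$ extends by the identity to an isotopy of $M$. Near the saddle $z\circ k_1=\pm z'$, whence $k_1^*\alpha_0=\alpha$ there.

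The remaining conditions on a framing are convex. Indeed, by Lemma \ref{lem:charts}(a), the forms allowed near an extremum are exactly $\pm\varkappa\,d\arg z+d\phi$, with $z$ a fixed Morse chart, $\varkappa>0$ and $\phi$ smooth.

(b) By (a), assume that $\alpha_0=\alpha$ near the saddles. As the periods agree, $\alpha=\alpha_0+d\phi$, where $\phi$ vanishes near the saddles and is smooth on $M$ by the preceding paragraph. Put $\alpha_t=\alpha_0+t\,d\phi$ and define a vector field $X_t$ by
\[
 df(X_t)=0,\qquad \alpha_t(X_t)=-\phi .
\]
It is tangent to $\partial M$ and zero near the saddles. It is smooth at an extremum, where it equals $-\phi Z/\alpha_t(Z)$ for the rotation field $Z$ of a normal chart of $\alpha_0$; the denominator is smooth and nonzero. The flow $h_t$ of $X_t$ preserves $f$, fixes $\N_f$, and satisfies $\frac{d}{dt}h_t^*\alpha_t=h_t^*d(\phi+\alpha_t(X_t))=0$. Take $k_t=h_t^{-1}$.
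\end{proof}

\begin{Sta}\label{sta:hom}
The map $\Forg\colon\FF\to F$ is shrinkable, and the inclusion $F^1\hookrightarrow F$ is a homotopy equivalence.
\end{Sta}

\begin{proof}
\emph{Step 1.} By (D), it suffices to shrink $\Forg$ over a neighbourhood of a given $f_0$. Choose a framing $\alpha_0$ of $f_0$ by Lemma \ref{lem:exist}, and take $h_f$ from (M). For $f$ close to $f_0$, the form $\alpha_0$ also frames $f\circ h_f$, with the same normal charts. So $f\mapsto(f,(h_f^{-1})^*\alpha_0)$ is a section. For any framing $\alpha$ of $f$, the construction in Lemma \ref{lem:join}(a) joins $\alpha_0$ to $h_f^*\alpha$ through framings of $f\circ h_f$: first along $k_t^*\alpha_0$, then along a segment. By Lemma \ref{lem:charts}(b), the functions $\phi$ in that construction are defined on locally uniform discs and depend continuously on $(f,\alpha)$. Choosing $\eps$ continuously and pulling the path back by $h_f^{-1}$, we obtain the fibrewise homotopy.

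\emph{Step 2.} For $f\in F$ put
\[
 f^1=\eps f+\sum_x\bigl(\pm1-\eps f(x)\bigr)\,\eta\bigl(|f-f(x)|/\eps\bigr).
\]
Here $x$ runs over the extrema and the boundary circles, with sign $+$ for maxima and $\partial^+M$, and $-$ otherwise. The summand for $x$ is set to zero outside the component of $\{|f-f(x)|<\eps\}$ containing $x$. Choose $\eps$ continuously, so that $\eps|f|<1$ and these components are small disjoint discs and collars. Then $f^1$ is continuous in $f$, takes the values $\pm1$ at the $x$'s, and $df^1$ is a smooth positive multiple of $df$. Therefore $f^1\in F^1$. The segment from $f$ to $f^1$ lies in $F$, and lies in $F^1$ if $f\in F^1$. So $f\mapsto f^1$ is a homotopy inverse of the inclusion.
\end{proof}

\section{The homeomorphism between the moduli space $\FF^1/\D^0$ and $\MM$}\label{sec:Ev}

\begin{Lem}\label{lem:path}
Let $f_0,f_1$ be joined in $F^1$ by a broken line along which the critical points and the order of the saddle values are constant. If $c(f_0)=c(f_1)$, then $f_1\circ h=f_0$ for some $h\in\Diff^0(M,\N_{f_0})$. Such an $h$ acts trivially on $H^1_{f_0}$.
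\end{Lem}

\begin{proof}
Parametrize the broken line as a smooth path $f_t$. Composing with a smooth family $\psi_t\in\Diff^+[-1,1]$ with $\psi_0=\psi_1=\id$, we may assume that $c(f_t)$ is constant. Then $\dot f_t$ vanishes on $\partial M$ and has zero 1-jet at the critical points. We solve $df_t(X_t)=-\dot f_t$ with $X_t=0$ on $\partial M\cup\N_{f_0}$. Near a critical point, apply Hadamard's lemma, using the partial derivatives of $f_t$ as coordinates. Elsewhere take $X_t=-\dot f_t\grad f_t/|\grad f_t|^2$. Patch these fields by a partition of unity. The resulting flow $h_t$ satisfies $f_t\circ h_t=f_0$.
\end{proof}

As in \cite{K12}, the \emph{evaluation map} is
\[
 \Ev\colon\FF^1\to\MM,\qquad \Ev(f,\alpha)=\pi_f(c(f),[\alpha]).
\]
It is $\D^0$-invariant by rule (i).

\begin{Sta}\label{sta:Ev}
The map $\Ev$ induces a homeomorphism $\FF^1/\D^0\to\MM$.
\end{Sta}

\begin{proof}
\emph{Step 1: continuity.} For $(f',\alpha')$ near $(f,\alpha)$, choose $h\in\D^0$ near $\id$ with $h(\N_f)=\N_{f'}$. Then $f'\circ h\in N_f$, and $(c(f'\circ h),[h^*\alpha'])$ is close to $(c(f),[\alpha])$. By (i) and (ii), its image under $\pi_f$ is $\Ev(f',\alpha')$.

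\emph{Step 2: the inverse map.} For $c\in S_{\succeq f}$, say that $g$ \emph{realizes} $(f,c)$ if
\[
 c(g)=c\quad\text{and}\quad g=\psi\circ\tilde f\quad\text{with }\tilde f\in N_f,\ \psi\in\Diff^+[-1,1].
\]
For each saddle $y$, let $\theta_y$ equal $1$ near $y$ and be supported in a small disc. For small $\eps>0$, the saddle values of $\tilde f=f+\eps\sum_y c(y)\theta_y$ have the same order as $c$. So realizations exist, with $\tilde f$ arbitrarily close to $f$. Any two realizations are joined by the broken line with vertices $g_0,\tilde f_0,\tilde f_1,g_1$. By Lemma \ref{lem:path}, they differ by an element of $\D^0$ acting trivially on $H^1_f$.

Let $u\in U_f$. A framing of $f$ of class $u$ also frames $f+\eps\sum_y c(y)\theta_y$ for small $\eps$. Hence $u\in U_g$ for one realization $g$, and so for all of them. By Lemma \ref{lem:exist}, $g$ has a framing $\alpha$ of class $u$. Define $\Phi(f,c,u)$ to be the $\D^0$-orbit of $(g,\alpha)$. By Lemma \ref{lem:join}(b), it does not depend on the choices.

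The map $\Phi$ respects both rules, as we see by using sufficiently small perturbations. For (i), if $g$ realizes $(f,c)$, then $g\circ h$ realizes $(\psi\circ f\circ h,h^*c)$. For (ii), a realization of $(\tilde f,c)$ also realizes $(f,c)$, because $N_f$ is open. So $\Phi$ is a map $\MM\to\FF^1/\D^0$. Since $f$ realizes $(f,c(f))$, the composite $\Phi\circ\Ev$ is the quotient map. Conversely,
\begin{equation}\label{eq:chain}
 (f,c,u)\equiv(\tilde f,c,u)\equiv(g,c,u),
\end{equation}
and the last triple represents $\Ev(g,\alpha)$. Thus $\Phi$ is the required inverse.

\emph{Step 3: continuity of $\Phi$.} Keep $f,c,u,g,\alpha$ as above. Choose closed forms $\beta_v$ representing the classes $v\in H^1_f$, linear in $v$, zero near the saddles, and equal to constant multiples of $\alpha$ near the extrema. For $(c',u')$ close to $(c,u)$, the pair
\begin{equation}\label{eq:sigma}
 \sigma(c',u')=\Bigl(g+\sum_y(c'-c)(y)\,\theta_y,\ \ \alpha+\beta_{u'-u}\Bigr)
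\end{equation}
belongs to $\FF^1$: the normal charts are unchanged, and positivity away from the critical points is an open condition. Its first component realizes $(g,c')$, and \eqref{eq:chain} remains valid with $(c',u')$ in place of $(c,u)$. So $\Phi(f,c',u')$ is the orbit of $\sigma(c',u')$, which depends continuously on $(c',u')$.
\end{proof}

\section{The equivariant homeomorphism $\FF^1\approx\D^0\times\MM$ and the strata}\label{sec:split}

\begin{Sta}\label{sta:split}
There is a continuous map $\delta\colon\FF^1\to\D^0$ with $\delta(h^*\omega)=\delta(\omega)h$ for all $\omega\in\FF^1$ and $h\in\D^0$. The map $(\delta,\Ev)\colon\FF^1\to\D^0\times\MM$ is an equivariant homeomorphism.
\end{Sta}

\begin{proof}
\emph{Step 1: a conformal structure.} For $\omega=(f,\alpha)$, put $\rho=1-|f|$, and let $m>0$ be the least value of $\rho$ at a saddle. Each extremum lies in its own disc component of $\{\rho<m\}$. On this disc put
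\[
 \lambda=1-\eta(\rho/m)+\eta(\rho/m)\,\frac{\varkappa}{2\rho},
\]
where $\varkappa$ is the constant of $\alpha$ at that extremum. Elsewhere put $\lambda=1$. Let $J_\omega$ be the conformal class of the metric
\[
 \lambda^2df^2+\alpha^2\qquad\text{on }M\setminus\N_f .
\]
In normal charts, this metric is $4|z|^2|dz|^2$ near a saddle and $\varkappa^2|z|^{-2}|dz|^2$ near an extremum. So $J_\omega$ extends smoothly to $M$. It is continuous in $\omega$ by Lemma \ref{lem:charts}(b), and $J_{h^*\omega}=h^*J_\omega$ by construction.

\emph{Step 2: the map $\delta$.} By the assumption of the theorem, we can choose a set $P\supset\N$ of labelled critical points of one function in $F$, with $|P|=\max\{|\N|,\chi(M)+1\}$. The pointwise stabilizer of $P$ in $\D^0$ is $\Diff^0(M,P)$. This is clear if $P=\N$, and follows from (P) otherwise. Given $\omega=(f,\alpha)$, choose $k\in\D^0$ taking each point of $P$ to the critical point of $f$ with the same label. Using (T), put
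\[
 \delta(\omega)=\delta_P(k^*J_\omega)\,k^{-1}.
\]
Any other choice is $kl$ with $l\in\Diff^0(M,P)$, and gives the same value by the equivariance of $\delta_P$. Locally $k$ can be chosen continuously in $\omega$, so $\delta$ is continuous. For $h^*\omega$ we may use $h^{-1}k$, which gives $\delta(h^*\omega)=\delta(\omega)h$.

\emph{Step 3.} The continuous map $\omega\mapsto(\delta(\omega)^{-1})^*\omega$ is constant on orbits. By Statement \ref{sta:Ev}, it descends to a continuous section $\nu\colon\MM\to\FF^1$ of $\Ev$, on whose image $\delta=\id_M$. Then $(h,\mu)\mapsto h^*\nu(\mu)$ is a continuous inverse of $(\delta,\Ev)$.
\end{proof}

\begin{Sta}\label{sta:strata}
The space $\MM$ is a smooth $3q$-manifold, and $\MM_{[f]_\isot}$ is a submanifold of dimension $s(f)+2q$ whose preimage under $\Ev$ is $\Forg_1^{-1}([f]_\isot)$. The group $\Lambda_f$ is free abelian of finite rank $d$, and $\MM_{[f]_\isot}\sim(S^1)^d/\Gamma_{[f]}$ for a free affine action of $\Gamma_{[f]}$.
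\end{Sta}

\begin{proof}
\emph{Step 1: charts.} We show that the open map $\pi_f$ is locally injective. Suppose that $\pi_f(a_n)=\pi_f(b_n)$, where $a_n$ and $b_n$ tend to the same point. With $\sigma$ as in \eqref{eq:sigma}, we have $\sigma(a_n)=h_n^*\sigma(b_n)$, where
\[
 h_n=\delta(\sigma(b_n))^{-1}\delta(\sigma(a_n))\to\id .
\]
Since $h_n$ preserves $\N_f$, it lies in $\Diff^0(M,\N_f)$ for large $n$. It then changes neither saddle values nor periods, so $a_n=b_n$. The maps $\pi_f$ therefore give an atlas, whose transition maps are locally linear by Definition \ref{def:MM}. The space $\MM$ is Hausdorff and second countable because $\nu$ embeds it in $\FF^1$.

\emph{Step 2: the stratum.} If $c\in S_f$, then $(f,c)$ is realized by some $\psi\circ f$. If $c\in S_{\succeq f}\setminus S_f$, its realizations have more saddle values than $f$. With rule (i), this gives
\[
 \Ev^{-1}(\MM_{[f]_\isot})=\Forg_1^{-1}([f]_\isot),\qquad \pi_f^{-1}(\MM_{[f]_\isot})=S_f\times U_f .
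\]
So the stratum is a submanifold of the stated dimension. A point of $S_f$ is determined by its set of values, and $\psi\circ f$ has the same stabilizer as $f$. Hence, by Statement \ref{sta:Ev}, two points $(c,u),(c',u')\in S_f\times U_f$ have the same image exactly when $c=c'$ and $u,u'$ lie in one $\tG_f$-orbit. Thus
\[
 \MM_{[f]_\isot}\approx S_f\times(U_f/\tG_f)\sim U_f/\tG_f .
\]

The action on $U_f$ is free. Indeed, suppose that $h\in\D^0$ preserves $f$ and the class of a framing $\alpha$. By Lemma \ref{lem:join}(b), $hk$ fixes $(f,\alpha)$ for some $k$ in the identity component of the stabilizer of $f$. Applying $\delta$ gives $hk=\id$. The map $U_f\to U_f/\tG_f$ is also locally injective by Step 1, so it is a covering.

\emph{Step 3: the torus.} The map $u\mapsto(u(e))_e$ sends $U_f$ onto a convex set on which the finite group $\Gamma_{[f]}$ acts by permuting coordinates. Averaging gives a fixed point. Its preimage is a $\tG_f$-invariant affine subspace $L$ of $H^1_f$, contained in $U_f$. The direction of $L$ is the image of $H^1(M_f,G_f;\RR)$, which is spanned by the intersection numbers with the level circles of the cylinders of $M_f\setminus G_f$.

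An element of $\Lambda_f$ preserves each edge and each of its sides, and hence each of these oriented circles. So $\Lambda_f$ acts on $L$ by translations. By Step 2 the action is free and discrete. Thus $\Lambda_f$ is a lattice in a vector space $W$ of dimension $d$. Since $\Lambda_f$ is normal, $\Gamma_{[f]}$ acts affinely on $L/W$, and again has a fixed point. Its preimage $E\cong\RR^d$ is $\tG_f$-invariant, and $\Gamma_{[f]}$ acts freely and affinely on $E/\Lambda_f\cong(S^1)^d$. Finally, $E$ and $U_f$ are contractible, so the inclusion
\[
 (S^1)^d/\Gamma_{[f]}=E/\tG_f\hookrightarrow U_f/\tG_f
\]
induces isomorphisms on all homotopy groups. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

This torus quotient and the one constructed in \cite{K13} are closed flat manifolds with the same fundamental group $\tG_f$, so they are diffeomorphic by Bieberbach's theorem.

\begin{proof}[Proof of Theorem \ref{thm}]
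A shrinkable map is a homotopy equivalence over every subset of its base. So Statement \ref{sta:hom} gives $\FF\sim F\sim F^1\sim\FF^1$ and $\Forg_1^{-1}([f]_\isot)\sim[f]_\isot$. Statement \ref{sta:split} gives $\FF^1\approx\D^0\times\MM$. By Statement \ref{sta:strata}, this restricts to $\Forg_1^{-1}([f]_\isot)\approx\D^0\times\MM_{[f]_\isot}$. The remaining assertions follow from Statement \ref{sta:strata} and from $\D^0\sim R_{\D^0}$.
\end{proof}

\end{document}
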